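\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cstar}{\C^\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\vt}{\vartheta}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\ps}[1]{[\![#1]\!]}
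\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Eff}{Eff}

\begin{document}
\title{Orbifold genera and toric mirror theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Givental's mirror theorem for semi-projective toric manifolds from intersection numbers to arbitrary orbifold genera of the stacks of stable maps. Such a genus is attached to a finitely generated group. Cohomology belongs to the trivial group, $K$-theory to $\Z$, and the orbifold elliptic genus to $\Z^2$. For every group and every genus we parametrize the whole Givental cone by hypergeometric series.
\end{abstract}
\maketitle

\section{Introduction}
In the 1990s, Givental \cite{G1} expressed genus-zero Gromov--Witten invariants of toric manifolds through a hypergeometric series. Later work \cite{LLY,I1,Br,I2} removed the assumptions of semipositivity and compactness. Let $X_\Sigma$ be a semi-projective toric manifold with a torus fixed point, and let $u_1,\dots,u_m$ be the classes of its toric divisors. In the form proved by Iritani \cite{I2} with shift operators, the theorem says that
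\begin{equation}\label{eq:classical}
z e^{\sum_i u_i\log y_i/z}\sum_{d\in\Eff(X_\Sigma)}Q^d\prod_{i=1}^m y_i^{u_i\cdot d}
\frac{\prod_{c\le 0}(u_i+cz)}{\prod_{c\le u_i\cdot d}(u_i+cz)}
\end{equation}
is a point of the Givental cone. (We reverse the sign of $z$ in the cone throughout.) There are now versions for toric stacks \cite{CCIT2}, non-split toric bundles \cite{Ko} and flag bundles \cite{CKo}. See \cite{Go} for recent work on shift operators and GIT quotients.

The stacks of stable maps have many characteristic numbers which this theorem does not see. Every group of automorphisms has a fixed locus, and the virtual tangent bundle splits there into isotypic pieces with their own Chern classes. The quantum cobordism theory of Coates--Givental \cite{CG} uses only the trivial group. Quantum $K$-theory uses the cyclic groups \cite{GT}, as does its twisted form \cite{HK}; a $K$-theoretic toric mirror theorem is due to Givental \cite[V]{G2}, see also \cite{ZZ}. The orbifold elliptic genus \cite{BL} needs commuting pairs of automorphisms, and character theory at height $h$ \cite{HKR} needs commuting $h$-tuples. Non-abelian groups also occur, already in genus zero. In this paper we prove the mirror theorem \emph{for all of these characteristic numbers at once}.

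An \emph{orbifold genus} consists of a finitely generated group $\Gamma$ and a power series $\vt_\rho$, which replaces the Euler class, for each irreducible representation $\rho$ of $\Gamma$ with finite image. It defines a Givental cone $\cL^\vt$ (Definition \ref{def:cone}). A point of $\cL^\vt$ has one component for each subgroup $A\subset\Gamma$ of finite index and each character $\zeta$ of $A$ of finite order. Write $\vt_{A,\zeta}$ for the series attached to $\Ind_A^\Gamma\zeta$.

\begin{theorem}\label{thm:I}
Let $X_\Sigma$ be a semi-projective toric manifold with a torus fixed point. For every orbifold genus $(\Gamma,\vt)$, the series
\[
I_{A,\zeta}=\vt_{A,\zeta}(z)\sum_{d\in\Eff(X_\Sigma)}Q^{[\Gamma:A]d}\prod_{i=1}^m
\frac{\prod_{c\le0}\vt_{A,\zeta^c}(u_i+cz)}{\prod_{c\le u_i\cdot d}\vt_{A,\zeta^c}(u_i+cz)}
\]
form a point of $\cL^\vt$.
\end{theorem}

We also find all the other points, and hence the invariants with arbitrary insertions. Let $r$ be the order of $\zeta$, and write $u+dz$ for the tuple $(u_i+(u_i\cdot d)z)_i$.

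\begin{theorem}[see \S\ref{subsec:mirror} for the precise statement]\label{thm:all}
The points of $\cL^\vt$ are exactly the families obtained by multiplying the $d$th term of $I_{A,\zeta}$ by
\[
\exp\left(\frac{\tau_{\ker\zeta}(u+dz)}{rz}\right)\Upsilon_{A,\zeta}(u+dz,z)
\]
for formal power series $\tau_B$ and $\Upsilon_{A,\zeta}$.
\end{theorem}

The theorem of \cite{I2} is the case $\Gamma=1$, $\vt_1(v)=v$, $\tau=\sum_iu_i\log y_i$, $\Upsilon=1$. For $\Gamma=\Z$ and the Todd genus, $I$ is Givental's $q$-hypergeometric series expanded at the roots of unity. For $\Gamma=\Z^2$ we obtain an elliptic mirror theorem: a series built from theta functions computes the virtual orbifold elliptic genera of the stacks of stable maps. We know of no earlier mirror theorem for a non-cyclic $\Gamma$. The proof extends to nef complete intersections, such as the quintic threefold (Theorem \ref{thm:ci}).

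The proof uses the fixed point recursion of Givental and Brown \cite{G1,Br} in place of shift operators. This reduces the problem to the cone of a point. There we first cut the nodes that cannot be smoothed equivariantly, an idea of Givental--Tonita \cite{GT}, \cite[III]{G2}. The main step is Theorem \ref{thm:point}, which says that the logarithm of the normalized $J$-function of a point has simple poles with matching residues. We prove it by a cluster expansion on configuration spaces, in the spirit of \cite{Li} and \cite[\S5.3]{O}. No integral has to be evaluated, which is why $\vt$ can be arbitrary. The shape of Theorem \ref{thm:all} is modelled on \cite{CK} and \cite[VIII]{G2}.

We define the cone in \S\ref{sec:cone}, treat the point in \S\ref{sec:point}, and prove the mirror theorems in \S\ref{sec:toric}.

\subsection{Notation}
We fix a field $R\supset\C$. Cohomology has coefficients in $R$ and is the direct product of its graded pieces.
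\begin{itemize}
\item $\Gamma$: a finitely generated group. \emph{Subgroups} have finite index. \emph{Representations} and \emph{characters} are complex, of finite dimension, and have finite image.
\item A \emph{type} is a pair $(A,\zeta)$ of a subgroup and a character of it; $r$ is the order of $\zeta$.
\item $\sz$: a line on which $A$ acts by $\zeta$, with equivariant Chern class $z$.
\item $T$: an algebraic torus, with equivariant parameters $\lambda$.
\item For $n<0$, $\prod_{c=1}^na_c$ means $\prod_{c=n+1}^0a_c^{-1}$, and similarly for sums.
\end{itemize}

\section{Orbifold Genera and the Givental Cone}\label{sec:cone}
\subsection{Orbifold Genera}
\begin{definition}
An \emph{orbifold genus} assigns a series $\vt_\rho(v)\in R\ps{v}$ to each irreducible representation $\rho$ of $\Gamma$, such that $\vt_1(v)/v$ and all $\vt_\rho(v)$ with $\rho\ne1$ are units of $R\ps{v}$.
\end{definition}

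Set $\vt_{\rho\oplus\rho'}=\vt_\rho\vt_{\rho'}$. For a representation $\rho$ of a subgroup $A$, set $\vt_{A,\rho}=\vt_{\Ind_A^\Gamma\rho}$. By Frobenius reciprocity this is an orbifold genus for $A$. Put $\epsilon_A=\vt_{A,1}'(0)\neq0$.

Let $V=\bigoplus_\rho V_\rho\otimes\rho$ be a vector bundle with a fiberwise $A$-action, and let $v_{\rho,j}$ be the Chern roots of $V_\rho$. Define
\[
\vt_A(V)=\prod_{\rho,j}\vt_{A,\rho}(v_{\rho,j}),\qquad
\td_A(V)=\frac{\prod_jv_{1,j}}{\prod_{\rho,j}\vt_{A,\rho}(v_{\rho,j})}.
\]
The second class is an invertible power series in the roots, so it extends to virtual bundles. Induction is transitive, so for $B\subset A$ we have
\begin{equation}\label{eq:ind}
\vt_A(\Ind_B^AV)=\vt_B(V),\qquad \td_A(\Ind_B^AV)=\td_B(V).
\end{equation}

\subsection{Sectors}
Let $\cM$ be a separated Deligne--Mumford stack of finite type over $\C$. Suppose it has a perfect obstruction theory with a global resolution. The stack of \emph{$A$-sectors} $\cM^A$ parametrizes an object of $\cM$ together with an action of $A$ on it (cf.~\cite{Ta}). Where $\cM=[U/G]$ with $G$ finite, we have
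\[
\cM^A=\Big[\bigsqcup_{\phi\colon A\to G}U^{\phi(A)}\Big/G\Big].
\]
It is finite over $\cM$ because $A$ is finitely generated. The $A$-invariant part of the obstruction theory is a perfect obstruction theory on $\cM^A$. This is a local statement about fixed loci of finite groups, and the proof of \cite[Proposition 1]{GP} applies because taking invariants is exact. We set
\[
[\cM]_A=\td_A(T^\vir_\cM)\cap[\cM^A]^\vir .
\]
For proper $\cM$, the degree of $[\cM]_\Gamma$ is the \emph{$\vt$-genus} of $\cM$.

Suppose that $T$ acts. If $F$ runs over the fixed components of $\cM$, with virtual normal bundles $N$, then the fixed locus of $\cM^A$ is the union of the $F^A$, with virtual normal bundles $N^A$. Virtual localization \cite{GP,CKL} therefore reads
\begin{equation}\label{eq:loc}
[\cM]_A=\sum_F\frac{[F]_A}{\vt_A(N)}.
\end{equation}

\begin{example}\label{ex:genera}
(1) Let $\Gamma=\Z$ and $\vt_\zeta(v)=1-\zeta(1)^{-1}e^{-v}$. The genus is $\chi(\cM,\mathcal O^\vir)$, by the virtual Kawasaki formula \cite{To}.

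(2) Let $\Gamma=\Z^2$, and let $\zeta$ take the values $e^{2\pi\iu a}$, $e^{2\pi\iu b}$ on the generators. Let $\theta$ be the odd Jacobi theta function of modulus $\varpi$, and let $\mathsf y\notin\Q+\Q\varpi$. Then
\[
\vt_\zeta(v)=e^{-2\pi\iu b\mathsf y}\,
\frac{\theta(\frac{v}{2\pi\iu}+a-b\varpi)}{\theta(\frac{v}{2\pi\iu}+a-b\varpi-\mathsf y)}
\]
gives the virtual form of the orbifold elliptic genus of \cite{BL}.

(3) Let the coefficients of all the $\vt_\rho$ be indeterminates. The genus is then the generating function of all virtual Chern numbers of the isotypic pieces of $T^\vir_\cM$ on $\cM^\Gamma$. If $\Gamma$ is free of large rank, every subgroup of every automorphism group takes part.
\end{example}

\subsection{The Givental Space}
Let $X$ be a smooth semi-projective $T$-variety as in \cite[\S2.1]{I2}, with finitely many fixed points. Fix an integral ample class $\omega$ and finitely many auxiliary variables $s$. For a module $M$, let $M\ps{Q,s}$ be the space of formal series in the monomials $Q^ds^k$ with $d\in\Eff(X)$. The \emph{degree} of such a monomial is $\omega\cdot d+|k|$.

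The letter $\chi$ denotes a rational linear form in $\lambda$. Let $\K$ and $\cP$ be obtained from $R\ps{\lambda}$ and $R\ps{\lambda,z}$ by inverting all $\chi\ne0$. Let $\cR$ be obtained from $\cP$ by inverting all $z+\chi$, including $z$. Partial fractions give
\[
\cR=\cP\oplus\bigoplus_{\chi}\bigoplus_{j\ge1}\K\,(z+\chi)^{-j}.
\]
We write $\reg$ for the projection to $\cP$, and $\Res$ for the sum of all residues when no pole is specified. The \emph{Givental space} is $\cH=\bigoplus_{x\in X^T}\cR\ps{Q,s}$, and $f^x$ denotes the $x$-component of $f\in\cH$. Restriction to $X^T$ embeds $H_T^*(X)\ps{z}\ps{Q,s}$ in $\cH$.

A \emph{family} is a collection $f=(f_{A,\zeta})$ indexed by types and invariant under conjugation by $\Gamma$. An example is $\vt=(\vt_{A,\zeta}(z))$. We write $f_A=(f_{A,\zeta})_\zeta$. A family is \emph{small} if all terms of $f_A$ have degree at least $[\Gamma:A]$. Since $\Gamma$ has finitely many subgroups of each index, only finitely many $A$ then matter in each degree. An \emph{input} is a small family in $H_T^*(X)\ps{z}\ps{Q,s}$. A \emph{localized input} is a small family in $\bigoplus_x\cP\ps{Q,s}$.

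\subsection{The Cone}
Let $X_{0,1+n,d}$ be the stack of genus-zero stable maps of degree $d$ with markings $0,1,\dots,n$, and put $\cM_{n,d}=[X_{0,1+n,d}/S_n]$. At a point of $\cM_{n,d}^A$, the group $A$ acts on the curve $C$, fixes the marking $0$, and permutes the set $S$ of the other markings. The stabilizer $A_p$ of a marking $p$ acts on $T_pC$ by a character $\xi_p$. For an input $\bt$ we put
\[
\bt^S=\prod_{p\in A\backslash S}\ev_p^*\bt_{A_p,\xi_p}(-\psi_p).
\]
This does not depend on the choice of representatives $p$, so it is a class on $\cM^A_{n,d}$.

\begin{definition}\label{def:cone}
The \emph{$J$-function} is the family in $\cH$ given by
\begin{equation}\label{eq:J}
J_{A,\zeta}(\bt)=\vt_{A,\zeta}(z)+\bt_{A,\zeta}(z)+\sum_{n,d}\frac{Q^{[\Gamma:A]d}}{\td_A(TX)}
\ev_{0*}\left(\frac{\bt^S\cap[\cM_{n,d}]_A}{\vt_{A,\zeta\xi_0}(z-\psi_0)}\right).
\end{equation}
The sum is over $d\neq0$ or $n\ge2$, and $A$ acts trivially on $TX$. The \emph{Givental cone} $\cL^\vt$ is the set of all $J(\bt)$, where $\bt$ is an input.
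\end{definition}

The last denominator is $\vt_A(\sz\otimes T_0C)$. We evaluate \eqref{eq:J} by \eqref{eq:loc}, so it also makes sense for localized inputs. The $(n,d)$ term has degree at least $[\Gamma:A](n+\omega\cdot d)$. Hence the sum converges and $J(\bt)-\vt$ is small. For $\Gamma=1$ and $\vt_1(v)=v$ we recover the usual definition, with the factor $1/n!$ supplied by $S_n$. For Example \ref{ex:genera}(1), formula \eqref{eq:J} is the Kawasaki expansion of the permutation-equivariant $J$-function of \cite{G2}.

The individual invariants are recovered as residues:
\begin{equation}\label{eq:moments}
\epsilon_A\Res z^kJ_{A,\zeta}\,dz=\sum_{n,d}\frac{Q^{[\Gamma:A]d}}{\td_A(TX)}
\ev_{0*}\left(\psi_0^k\,\bt^S\cap[\cM_{n,d}]_A\big|_{\xi_0=\zeta^{-1}}\right).
\end{equation}
The input is recovered as follows. Define power series $\kappa_{A,\eta}$ by
\[
\epsilon_A/\vt_{A,\eta}(v)=\delta_{\eta,1}/v+\kappa_{A,\eta}(v).
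\]
Let $f$ be a family in $\cH$ such that, in each degree, only finitely many $f_{A,\zeta}$ have poles. Put
\begin{equation}\label{eq:plus}
f^+_{A,\zeta}(z)=\reg f_{A,\zeta}(z)-\sum_\xi\Res f_{A,\xi}(w)\,\kappa_{A,\zeta\xi^{-1}}(z-w)\,dw.
\end{equation}
Then $f_A^+$ has no poles and depends only on $f_A$. It equals $f_A$ if $f_A$ has no poles.

\begin{lemma}\label{lem:input}
We have $J(\bt)^+=\vt+\bt$.
\end{lemma}
\begin{proof}
For $f_{A,\zeta}=1/\vt_{A,\zeta\eta}(z-a)$, both terms of \eqref{eq:plus} equal $\kappa_{A,\zeta\eta}(z-a)/\epsilon_A$, so they cancel. Apply this on each fixed component, with $\eta=\xi_0$ and $a=\psi_0$. There $\psi_0$ is a linear form in $\lambda$ plus a nilpotent class.
\end{proof}

\begin{remark}[branches as inputs]\label{rem:branch}
Consider curves made from a central curve $C_0$ by attaching branches at some of its unordered markings. An $A$-action preserving $C_0$ amounts to an action on $C_0$, together with an action of $A_p$ on the branch $C_p$ for one point $p$ in each orbit. A bundle which is a sum over the branches in the orbit of $p$ is induced from $A_p$. The degree of the orbit is $[A:A_p]$ times that of $C_p$. By \eqref{eq:ind}, the orbit therefore contributes the integral for the single branch $C_p$, computed with the group $A_p$. The node contributes $1/\vt_{A_p}(T_pC_0\otimes T_pC_p)$ if its smoothing is a normal direction. This is the last factor of \eqref{eq:J} for the type $(A_p,\xi_p)$, evaluated at $z=c_1(T_pC_0)$. Thus summing over the branches has the same effect as adding the corresponding terms of $J$ to the input on $C_0$.
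\end{remark}

\section{The Cone of a Point}\label{sec:point}
\subsection{Admissible Families}
When $X$ is a point, \eqref{eq:J} makes sense for any small family $\bt$ in $\K\ps{z}\ps{Q,s}$. We denote the result by $J^\pt(\bt)$. The name of the following condition is borrowed from a related one in \cite{KS}.

\begin{definition}
Let $f$ be a family in $\K(\!(z)\!)\ps{Q,s}$ with $f-\vt$ small. It is \emph{admissible} if there are $w_B\in\K\ps{Q,s}$, one for each subgroup $B$, such that for every type
\[
\log\frac{f_{A,\zeta}}{\vt_{A,\zeta}(z)}-\frac{w_{\ker\zeta}}{rz}\in\K\ps{z}\ps{Q,s}.
\]
\end{definition}

The series $w_B$ is determined by $f_{B,1}$, and its terms have degree at least $[\Gamma:B]$.

\begin{theorem}\label{thm:point}
The family $J^\pt(\bt)$ is admissible.
\end{theorem}

The proof takes the rest of this section. Fix a type $(A,\zeta)$ and put $B=\ker\zeta$.

\subsection{Configuration Spaces}
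For a finite set $S$, let $\A[S]$ be the Fulton--MacPherson space of the affine line \cite{FM}. It parametrizes the line $\A^1$ with stable rational trees attached and with distinct smooth points labelled by $S$. It is smooth, and proper and birational over $\A^S$. We identify $\A^1$ with $\sz$, so that $\Cstar$ acts with weight $z$ and $A$ acts by $\zeta$. If $S$ is an $A$-set, then $A\times\Cstar$ acts on $\A[S]$. We claim that
\begin{equation}\label{eq:Z}
Z:=\frac{J^\pt_{A,\zeta}(\bt)}{\vt_{A,\zeta}(z)}
=\sum_S\frac1{|\Aut_AS|}\int_{\A[S]^A}\td_A(T\A[S])\,\bt^S.
\end{equation}
Here $S$ runs over isomorphism classes of finite $A$-sets, $\A[S]^A$ is the fixed locus, and the integrals are defined by $\Cstar$-localization. Indeed, the terms with $|S|=0$ and $|S|=1$ are $1$ and $\bt_{A,\zeta}/\vt_{A,\zeta}$. For $|S|\ge2$ the $\Cstar$-fixed locus of $\A[S]$ is $\overline M_{0,1+S}$, with normal bundle $\sz\oplus(\sz\otimes T_0C)$. These terms give the sum in \eqref{eq:J}, divided by $\vt_{A,\zeta}(z)$.

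Call a node of a curve in $\A[S]^A$ \emph{balanced} if its stabilizer acts trivially on the tensor product of its two tangent lines. The tangent space of $\A[S]$ surjects equivariantly onto the sum of these tensor products. So, within the smooth variety $\A[S]^A$, balanced nodes can be smoothed and unbalanced nodes persist. Cut each curve at the unbalanced nodes nearest to $\A^1$. By Remark \ref{rem:branch}, we may keep in \eqref{eq:Z} only the components without unbalanced nodes, provided we replace $\bt$ by
\[
\bt'_{A',\xi}=\bt_{A',\xi}+\big(\text{the part of the sum in $J^\pt_{A',\xi}(\bt)$ where $\xi\xi_0\neq1$}\big).
\]
The family $\bt'$ has no pole at $z=0$ and does not depend on $(A,\zeta)$.

On a remaining component the general curve is $\A^1$ itself. Hence $S$ is a union of orbits $A/B$, possibly together with one fixed point at the origin when $r>1$. Let $K$ be a finite subset of $\{o,1,2,\dots\}$, where $o$ is allowed only if $r>1$. Let $S_K$ consist of one orbit $A/B$ for each integer in $K$, and a fixed point if $o\in K$. Let $Y_K\subset\A[S_K]^A$ be the corresponding component.

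Write $p_i\in\A^1$ for the position of the base point of the $i$th orbit, so that $p_o=0$. The $p_i$ define a proper birational map $Y_K\to\A^{K\setminus\{o\}}$. Let $E_K=T\A[S_K]|_{Y_K}$, and let $L_{i,K}$ be the tangent line of the curve at the $i$th base point. Put $t_o=\bt'_{A,\zeta}$ and $t_i=\bt'_{B,1}$ for $i\neq o$, and define
\[
\Phi_K=\td_A(E_K)\prod_{i\in K}t_i\big(c_1(L_{i,K})\big).
\]
With $[n]=\{1,\dots,n\}$, we have shown that
\begin{equation}\label{eq:Z2}
Z=\sum_{n\ge0}\frac1{r^nn!}\left(\int_{Y_{[n]}}\Phi_{[n]}+\int_{Y_{[n]\cup\{o\}}}\Phi_{[n]\cup\{o\}}\right).
\end{equation}
Here and below, terms involving $o$ are omitted when $r=1$.

\subsection{Cluster Expansion}
For $K'\subset K$ there is a forgetful map $Y_K\to Y_{K'}$. We omit pull-backs along it from the notation. Let $D_K\subset Y_K$ be the locus where all $p_i^r$, $i\in K$, coincide.

\begin{lemma}\label{lem:cluster}
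There are classes $\gamma_K\in H^*_{\Cstar}(Y_K,Y_K\setminus D_K)$, with coefficients in $\K\ps{Q,s}$, such that
\[
\Phi_K=\sum_{\{K_1,\dots,K_l\}}\gamma_{K_1}\cdots\gamma_{K_l},
\]
where the sum is over the partitions of $K$ into non-empty subsets.
\end{lemma}
\begin{proof}
The differentials of the forgetful maps make $(E_{K'})_{K'\subset K}$ a commutative cube of equivariant bundles on $Y_K$. Let $E_K^\bullet$ be its total complex, with $E_K$ in degree zero. Likewise, the differentials of the contractions of curves make $(L_{i,K'})_{i\in K'\subset K}$ a cube, with total complex $L^\bullet_{i,K}$. M\"obius inversion gives, in $K$-theory,
\[
E_K=\sum_{\emptyset\neq K'\subset K}E^\bullet_{K'},\qquad
L_{i,K}=\sum_{i\in K'\subset K}L^\bullet_{i,K'}.
\]

These complexes are exact outside $D_K$. At a point outside $D_K$ we can write $K=K_1\sqcup K_2$, where the two parts are non-empty and their orbits have disjoint images in $\A^1$. Nearby, the configuration spaces are products. Thus $E_{K'}=E_{K'\cap K_1}\oplus E_{K'\cap K_2}$, and $L_{i,K'}=L_{i,K'\cap K_1}$ for $i\in K_1$. Each cube is then a direct sum of cubes whose arrows in one direction are all isomorphisms. Such a cube has exact total complex.

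Let $|K|\ge2$. The localized Chern characters \cite{Iv} of the isotypic parts of these complexes define classes
\[
a_K=\td_A(E_K^\bullet)-1,\qquad b_{i,K}=c_1(L^\bullet_{i,K})
\]
with support in $D_K$. We obtain
\begin{equation}\label{eq:Phi}
\Phi_K=\prod_{\substack{K'\subset K\\|K'|\ge2}}(1+a_{K'})\ \prod_{i\in K}\td_A(E_{\{i\}})\,
t_i\Big(z+\sum_{\substack{i\in K'\subset K\\|K'|\ge2}}b_{i,K'}\Big).
\end{equation}
Expand this as a formal series in the symbols $a_{K'}$ and $b_{i,K'}$. The subsets $K'$ occurring in a monomial form a hypergraph on $K$. Let $\gamma_K$ be the sum of the terms whose hypergraph is connected. For such a term, the supports of the factors intersect in $D_K$.

Fix a partition $\{K_j\}$ and set to zero all symbols whose $K'$ lies in no block. Then \eqref{eq:Phi} becomes $\prod_j\Phi_{K_j}$. Hence the terms whose hypergraph has connected components $K_j$ add up to $\prod_j\gamma_{K_j}$.
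\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
The map $Y_K\to\prod_jY_{K_j}$ is proper and birational. So the integral of $\prod_j\gamma_{K_j}$ is the product of the integrals. The exponential formula turns \eqref{eq:Z2} into
\begin{equation}\label{eq:exp}
Z=\exp\left(\sum_{n\ge1}\frac1{r^nn!}\int\gamma_{[n]}\right)
\left(1+\sum_{n\ge0}\frac1{r^nn!}\int\gamma_{[n]\cup\{o\}}\right).
\end{equation}
If $o\in K$, then $D_K$ lies over the origin and is compact. Hence the second factor has no pole at $z=0$.

The image of $D_{[n]}$ in $\A^n$ is a union of $r^{n-1}$ lines through the origin. Push $\gamma_{[n]}$ forward to the equivariant Borel--Moore homology of this union. Since $\Cstar$ acts simply transitively on each punctured line, the result is a sum of constant multiples of the lines and a class supported at the origin. Each line has integral $1/z$. The lines are permuted transitively by $(A/B)^n$, which preserves $\gamma_{[n]}$. So they have a common multiplicity $m_n\in\K\ps{Q,s}$, and
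\[
\int\gamma_{[n]}=\frac{r^{n-1}m_n}{z}+(\text{a power series in }z).
\]

The multiplicity $m_n$ can be computed non-equivariantly, near a point with $p_1=\dots=p_n\neq0$. There the $r$ translates of the configuration are disjoint. Thus, for every $K\subset[n]$, the variety $Y_K$ is locally $\A[K]$, the bundle $E_K$ is $\Ind_B^AT\A[K]$, and $L_{i,K}$ is the $i$th tangent line over $\A[K]$. These identifications respect the cubes. By \eqref{eq:ind}, $m_n$ is the same for the type $(A,\zeta)$ as for the type $(B,1)$. Now \eqref{eq:exp} shows that the polar part of $\log Z$ is $w_B/(rz)$, where $w_B=\sum_{n\geq1}m_n/n!$ depends only on $B$.
\end{proof}

\section{Toric Mirror Theorem}\label{sec:toric}
\subsection{Toric Manifolds}
We follow the conventions of \cite[\S4.1]{I2}. The fan $\Sigma$ is smooth, has convex support of full dimension, and carries a strictly convex piecewise linear function. Its rays have primitive generators $b_1,\dots,b_m$. The torus $T=(\Cstar)^m$ acts on $X=X_\Sigma$. The $i$th toric divisor defines an equivariant line bundle $U_i$ with Chern class $u_i$. The $u_i$ generate $H_T^*(X)$ over $H_T^*(\pt)$. In $K$-theory, $TX$ equals $\sum_iU_i$ minus a trivial bundle.

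For a fixed point $x$, let $\sigma_x$ be the set of indices of the divisors through $x$. The restrictions $u_i(x)$ with $i\in\sigma_x$ are the tangent weights at $x$, and they are linearly independent. For $j\notin\sigma_x$ we have $u_j(x)=0$, and the numbers $u_j\cdot d$ form integral co-ordinates on $H_2(X,\Z)$. Let $C_x\subset\Eff(X)$ be the set of classes for which these co-ordinates are non-negative.

An \emph{edge} at $x$ is an invariant curve $\ell\cong\PP^1$ joining $x$ to another fixed point $x'$. If $\alpha$ is its tangent weight at $x$, then
\begin{equation}\label{eq:edge}
u_i(x')=u_i(x)-(u_i\cdot\ell)\alpha.
\end{equation}
The class of $\ell$ lies in $C_x$. No tangent weight at $x'$ is a positive multiple of $\alpha$.

\subsection{Mirror Theorem}\label{subsec:mirror}
For a type $(A,\zeta)$ and $d\in H_2(X,\Z)$, put
\[
\Delta_d=\prod_{i=1}^m\frac{\prod_{c\le0}\vt_{A,\zeta^c}(u_i+cz)}{\prod_{c\le u_i\cdot d}\vt_{A,\zeta^c}(u_i+cz)}.
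\]
If $u_j\cdot d<0$, then $u_j$ divides $\Delta_d$. Hence $\Delta_d^x=0$ unless $d\in C_x$.

Take series $\tau_B(u)\in R\ps{\lambda,u}\ps{Q,s}$ and $\Upsilon_{A,\zeta}(u,z)\in R\ps{\lambda,u,z}\ps{Q,s}$ in $m$ variables $u$. We require them to be invariant under conjugation. We also require $\tau_A$ and $\Upsilon_{A,\zeta}-1$ to have only terms of degree at least $[\Gamma:A]$. Define a family in $\cH$ by
\[
I^{\tau,\Upsilon}_{A,\zeta}=\vt_{A,\zeta}(z)\sum_dQ^{[\Gamma:A]d}\Delta_d
\exp\left(\frac{\tau_{\ker\zeta}(u+dz)}{rz}\right)\Upsilon_{A,\zeta}(u+dz,z).
\]
The following statement contains Theorems \ref{thm:I} and \ref{thm:all}.

\begin{theorem}\label{thm:main}
The family $\bt=(I^{\tau,\Upsilon})^+-\vt$ is an input, and $I^{\tau,\Upsilon}=J(\bt)$. Every input arises in this way.
\end{theorem}

In the case \eqref{eq:classical} we take $s_i=\log y_i$. Then $\kappa=0$, and $z+\bt$ is the polynomial part of the series, as in the classical statement.

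\subsection{Proof}
We show that both sides satisfy two conditions which determine a family from its input. Let $f$ be a family in $\cH$ with $f-\vt$ small.
\begin{itemize}
\item[(C1)] For each $x$, the Laurent expansion of $f^x$ at $z=0$ is admissible.
\item[(C2)] The other poles of $f^x_{A,\zeta}$ are simple. They lie at $z=-\alpha/n$, where $\alpha$ is the weight of an edge $\ell$ from $x$ to $x'$ and $n$ is a positive multiple of $r$. Moreover
\[
\Res_{z=-\alpha/n}f^x_{A,\zeta}\,dz=Q^{[\Gamma:A]n\ell}
\Big(\Res_{z=-\alpha/n}\Delta^x_{n\ell}\,dz\Big)\,f^{x'}_{A,\zeta}(-\alpha/n).
\]
\end{itemize}
Under these conditions, $f_{A,\zeta}$ has no poles in degrees less than $[\Gamma:\ker\zeta]$. So $f^+$ is defined, and $f^+-\vt$ is a localized input.

\begin{lemma}\label{lem:J}
For every localized input $\bt$, the family $J(\bt)$ satisfies {\rm(C1)} and {\rm(C2)}.
\end{lemma}
\begin{proof}
We use the standard description of fixed stable maps to a toric manifold \cite{G1,GP}. Each component is either contracted to a fixed point or is a cyclic cover of an edge. The fixed loci are smooth, and the obstruction spaces have no fixed part. Consider a fixed locus $F$ on which the marking $0$ maps to $x$. By \eqref{eq:loc}, its contribution to $J^x_{A,\zeta}$ is
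\[
Q^{[\Gamma:A]d}\int_{[F]_A}\frac{\bt^S}{\vt_{A,\zeta\xi_0}(z-\psi_0)\,\vt_A(N-T_xX)}.
\]
Let $\be^x$ be the total contribution of the loci where the marking $0$ lies on an $n$-fold cover of an edge, for some $n$. There $-\psi_0=\alpha/n$, so $\be^x$ has no pole at $z=0$.

On the other loci, let $C_0$ be the maximal connected contracted subcurve containing the marking $0$. Let $S'$ be the set of its other markings and attaching nodes. Then
\begin{equation}\label{eq:vertex}
T^\vir-T_xX=T\overline M_{0,1+S'}+\sum_p\big(T^\vir_p-T_xX+T_pC_0\otimes T_pC_p\big),
\end{equation}
where $T_p^\vir$ is the virtual tangent space of the branch $C_p$ attached at $p$. The possible branches are the maps counted by $\be^x$. Remark \ref{rem:branch} gives $J^x(\bt)=J^\pt(\bt^x+\be^x)$ after expansion at $z=0$. So (C1) follows from Theorem \ref{thm:point}.

The poles away from zero come from $\be^x$. Let $\varphi\colon C_1\to\ell$ be the $n$-fold cover carrying the marking $0$. The group $A$ acts on $C_1$ by deck transformations, so the action is given by a character $\xi_0$ with $\xi_0^n=1$. The factor $1/\vt_{A,\zeta\xi_0}(z+\alpha/n)$ has a pole only if $\xi_0=\zeta^{-1}$, which forces $r\mid n$. This pole is simple, with residue $1/\epsilon_A$.

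At $z=-\alpha/n$, the tangent lines of $C_1$ over $x$ and $x'$ are $\sz^{-1}$ and $\sz$. The virtual tangent space of $C_1$, marked at both ends, is $N_1=(H^0-H^1)(C_1,\varphi^*TX)-1$. Hence
\begin{equation}\label{eq:N1}
N_1-T_xX=\sum_{i=1}^m\sum_{c=1}^{u_i\cdot n\ell}U_i|_x\otimes\sz^c-1.
\end{equation}
The $-1$ cancels the term with $u_i(x)=\alpha$ and $c=n$. In $\Delta^x_{n\ell}$ this term gives the factor $1/\vt_{A,1}(\alpha+nz)$, whose residue is $1/(n\epsilon_A)$. The automorphisms of the cover contribute $1/n$. So $C_1$ contributes exactly $Q^{[\Gamma:A]n\ell}\Res_{z=-\alpha/n}\Delta^x_{n\ell}\,dz$.

It remains to sum over what happens at the point of $C_1$ over $x'$. If it is unmarked, the virtual tangent space is $N_1-\sz$, which gives the factor $\vt_{A,\zeta}(z)$. If it is a marking, we get $\bt^{x'}_{A,\zeta}(z)$. If a further stable map $C'$ is attached, the virtual tangent space gains $T^\vir_{C'}-T_{x'}X+\sz\otimes T_0C'$. These three cases give the three terms of $J^{x'}_{A,\zeta}$ at $z=-\alpha/n$.
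\end{proof}

\begin{lemma}\label{lem:C2}
The family $I^{\tau,\Upsilon}$ satisfies {\rm(C2)}.
\end{lemma}
\begin{proof}
A non-zero pole of $\Delta^x_d$ comes from a factor $\vt_{A,\zeta^n}(u_i(x)+nz)$ with $i\in\sigma_x$, $r\mid n$ and $0<n\le u_i\cdot d$. Different factors give different poles.

Suppose that $u_i(x)$ is not the weight of an edge. Then the facet of the cone of $x$ opposite to $b_i$ lies in the boundary of $|\Sigma|$. By convexity, the linear function which vanishes on this facet and equals $1$ on $b_i$ is non-negative on every $b_j$. Applying it to $\sum_j(u_j\cdot d)b_j=0$ gives $u_i\cdot d\le0$ for $d\in C_x$. So the poles are as in (C2).

Now let $\ell$ be an edge and let $r\mid n$. For every $d\in H_2(X,\Z)$ we have
\[
\Delta^x_{n\ell+d}=\Delta^x_{n\ell}\cdot\Delta_d\big|_{u=u(x)+n\ell z}.
\]
By \eqref{eq:edge}, $u(x)+n\ell z=u(x')$ at $z=-\alpha/n$. Hence the second factor is regular there, with value $\Delta_d^{x'}(-\alpha/n)$. For the same reason, the factors involving $\tau$ and $\Upsilon$ for $(x,n\ell+d)$ and for $(x',d)$ agree at this point. Summing over $d$ gives the recursion.
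\end{proof}

\begin{lemma}\label{lem:C1}
The family $I^{\tau,\Upsilon}$ satisfies {\rm(C1)}.
\end{lemma}
\begin{proof}
Fix $x$ and $(A,\zeta)$, and put $B=\ker\zeta$ and $\hbar=rz$. We group the factors of $\Delta_d$ into blocks of length $r$, using
\[
\Theta(v,z)=\prod_{c=0}^{r-1}\vt_{A,\zeta^{-c}}(v-cz).
\]
Since $\Ind_B^A1=\bigoplus_{c=0}^{r-1}\zeta^c$, we have $\Theta(v,0)=\vt_{B,1}(v)$. Put $g_i(v,z)=\Theta(u_i(x)+v,z)$ for $i\in\sigma_x$, and $g_i(v,z)=\Theta(v,z)/v$ otherwise. These are units of $\K\ps{v,z}$, and $g_i(v,0)$ depends on the type only through $B$.

Write $d\in C_x$ as $d_0+rd'$, where the co-ordinates of $d_0$ lie in $[0,r)$. Let $(n_j)_{j\notin\sigma_x}$ be the co-ordinates of $d'$, and put $p_i=(u_i\cdot d')\hbar$. Each $p_i$ is a linear form in the variables $p_j=n_j\hbar$, $j\notin\sigma_x$. We have
\[
\Delta_d^x=\prod_{j\notin\sigma_x}\frac1{n_j!\,\hbar^{n_j}}\
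\prod_{i=1}^m\prod_{l=1}^{u_i\cdot d'}\frac1{g_i(l\hbar,z)}\
\prod_{i=1}^m\prod_{c=1}^{u_i\cdot d_0}\frac1{\vt_{A,\zeta^c}(u_i(x)+p_i+cz)}.
\]
The last product lies in $\K\ps{p,z}$, because $0<c<r$ when $i\notin\sigma_x$.

For $N\in\Z$, the sum $\hbar\sum_{l=1}^N(l\hbar)^k$ is a homogeneous polynomial in $N\hbar$ and $\hbar$. It is divisible by $N\hbar$, and is congruent to $(N\hbar)^{k+1}/(k+1)$ modulo the second variable. Apply this to the Taylor series of $\log(g_i/g_i(0,0))$. We find that the $d$th term of $(I^{\tau,\Upsilon}_{A,\zeta})^x/\vt_{A,\zeta}(z)$ is
\begin{equation}\label{eq:term}
Q^{[\Gamma:A]d_0}\,h_{d_0}(p,z)\,e^{G(p)/\hbar}\prod_{j\notin\sigma_x}\frac{q_j^{n_j}}{n_j!\,\hbar^{n_j}}.
\end{equation}
Here $h_{d_0}\in\K\ps{p,z}\ps{Q,s}$ is independent of $d'$, and $G$ and $q_j$ are defined by
\begin{align*}
G(p)&=\tau_B(u(x)+p)-\sum_{i=1}^m\int_0^{p_i}\log\frac{g_i(v,0)}{g_i(0,0)}\,dv,\\
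\prod_jq_j^{n_j}&=Q^{[\Gamma:B]d'}\prod_{i=1}^mg_i(0,0)^{-u_i\cdot d'}.
\end{align*}
Both depend on the type only through $B$.

We finish with a standard argument (cf.~\cite{CCIT1}). Treat the $q_j$ as independent variables, put $\hat p_j=\hbar q_j\partial/\partial q_j$, and define $W_t$ by
\[
e^{W_t/\hbar}=e^{tG(\hat p)/\hbar}\,e^{\sum_jq_j/\hbar}.
\]
Modulo $Q$ and $s$, the series $G$ vanishes to second order at $p=0$. So $W_t$ is well defined in $\K[t](\!(\hbar)\!)\ps{q,Q,s}$. It satisfies
\[
W_0=\sum_jq_j,\qquad \partial_tW_t=G(\hat p+q\partial_qW_t)\cdot1.
\]
By induction on the power of $t$, the series $W_t$ contains no negative power of $\hbar$. The sum of \eqref{eq:term} over $d'$ is
\[
Q^{[\Gamma:A]d_0}h_{d_0}(\hat p,z)e^{W_1/\hbar}
=e^{W_1/\hbar}\,Q^{[\Gamma:A]d_0}h_{d_0}(\hat p+q\partial_qW_1,z)\cdot1.
\]
After summing over $d_0$, we get $e^{W_1/\hbar}$ times a series with no pole at $z=0$ whose term of degree zero is $1$. This proves (C1), with $w_B=W_1|_{\hbar=0}$.
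\end{proof}

\begin{lemma}\label{lem:unique}
Let $f$ and $f'$ satisfy {\rm(C1)} and {\rm(C2)}, and suppose that they agree in degrees less than $N$. Suppose also that $f_B$ and $f'_B$ agree in degree $N$ for all $B\subsetneq A$. Then $f_A-f'_A$ and $f_A^+-f'^+_A$ have the same part of degree $N$.
\end{lemma}
\begin{proof}
Let $g_\zeta$ be the degree $N$ part of $f_{A,\zeta}-f'_{A,\zeta}$. It suffices to show that no $g_\zeta$ has a pole. By (C2) there are none away from $z=0$. The degree $N$ part of $\log(f^x_{A,\zeta}/\vt_{A,\zeta})-\log(f'^x_{A,\zeta}/\vt_{A,\zeta})$ is $g^x_\zeta/\vt_{A,\zeta}$. By (C1), its polar part at zero is the degree $N$ part of $(w_B-w'_B)/(rz)$, where $B=\ker\zeta$. If $\zeta\ne1$, this vanishes by hypothesis. If $\zeta=1$, the simple pole is cancelled by the zero of $\vt_{A,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=I^{\tau,\Upsilon}$ and $\bt=f^+-\vt$. By Lemmas \ref{lem:J}--\ref{lem:C1}, both $f$ and $J(\bt)$ satisfy (C1) and (C2). By Lemma \ref{lem:input}, $f^+=J(\bt)^+$. We use induction on the degree $N$ and, for fixed $N$, descending induction on $[\Gamma:A]$. The inner induction starts because the degree $N$ parts vanish when $[\Gamma:A]>N\geq1$. Lemma \ref{lem:unique} then gives $f=J(\bt)$.

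Next we check that $\bt$ needs no localization. Each coefficient of $f_{A,\zeta}$ has the form $F(z)/P(z)$, where $F\in H_T^*(X)\ps{z}$ and $P$ is a product of factors $z$ and $z+u_i/c$. The ring $H_T^*(X)$ is complete and local, so we have Weierstrass division by $P$. The first term of \eqref{eq:plus} is the quotient of $F$ by $P$. Each residue in \eqref{eq:plus} is the coefficient of $w^{\deg P-1}$ in the remainder of some $F(w)\kappa(z-w)$ modulo $P(w)$. All of these lie in $H_T^*(X)\ps{z}$.

Finally, let $\bt$ be any input. We construct $\tau$ and $\Upsilon$ by the same double induction. Suppose that $J(\bt)$ and $I^{\tau,\Upsilon}$ agree in degrees less than $N$, and in degree $N$ for all subgroups of index greater than $a$. Let $[\Gamma:A]=a$. By Lemma \ref{lem:unique} and the previous paragraph, the degree $N$ part $g_{A,\zeta}$ of $J(\bt)-I^{\tau,\Upsilon}$ has coefficients in $H_T^*(X)\ps{z}$. Since the $u_i$ generate $H_T^*(X)$, we can solve
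\[
g_{A,1}=\vt_{A,1}(z)\left(\frac{\delta\tau_A(u)}z+\delta\Upsilon_{A,1}(u,z)\right),\qquad
g_{A,\zeta}=\vt_{A,\zeta}(z)\,\delta\Upsilon_{A,\zeta}(u,z)\quad(\zeta\ne1),
\]
making the same choice for conjugate types. Adding $\delta\tau$ and $\delta\Upsilon$ removes the difference in degree $N$ and index $a$. It does not disturb the earlier steps.
\end{proof}

\subsection{Complete Intersections}
Suppose that $X$ is projective. Let $V$ be a sum of nef line bundles with Chern classes $\nu_1,\dots,\nu_k$, and let $\iota\colon Y\hookrightarrow X$ be the zero locus of a transverse section. Define $I^V$ by replacing $\Delta_d$ in $I$ with
\[
\Delta_d^V=\Delta_d\prod_{j=1}^k\prod_{c=1}^{\nu_j\cdot d}\vt_{A,\zeta^c}(\nu_j+cz).
\]
Without a torus, \eqref{eq:J} and \eqref{eq:plus} make sense for Laurent series in $z$. In particular they define the $J$-function $J^Y$ of $Y$.

\begin{theorem}\label{thm:ci}
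With $\bt=(I^V)^+-\vt$, we have $\iota_*J^Y(\iota^*\bt)=\nu_1\cdots\nu_k\,I^V$.
\end{theorem}
\begin{proof}
Linearize $V$, and enlarge $T$ by a factor which scales $V$ and acts trivially on $X$. Let $V'$ be the bundle on $\cM_{n,d}$ whose fiber at $\varphi\colon C\to X$ consists of the sections of $\varphi^*V$ vanishing at the marking $0$. Define $J^V$ by inserting $\vt_A(V')$ in the sum in \eqref{eq:J}.

The proof of Theorem \ref{thm:main} gives $J^V(\bt)=I^V$, with $\Delta^V$ in place of $\Delta$, after the following changes. In \eqref{eq:vertex}, $V'$ is the sum of the bundles $V'$ of the branches. In \eqref{eq:N1}, $V'$ is the sum of the bundle $V'$ of $C'$ and the lines of weight $\nu_j(x)+cz$ and character $\zeta^c$, for $1\le c\le\nu_j\cdot n\ell$. In Lemma \ref{lem:C2}, the $\nu_j$ satisfy \eqref{eq:edge}, and they create no poles because $\nu_j\cdot d\ge0$ on $\Eff(X)$. In Lemma \ref{lem:C1}, $\nu_j(x)$ is invertible, so the new factors are treated like the inverses of those with $i\in\sigma_x$.

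The regular parts of both sides, and their residues against $z^l\,dz$, are defined without localization (see \eqref{eq:moments}). So the identity survives when all equivariant parameters are set to zero. The $A$-sectors for $Y$ are cut out of those for $X$ by a section of the invariant part of the bundle $H^0(C,\varphi^*V)$. The obstruction theories are compatible, since they are the invariant parts of the usual ones. By \cite{KKP}, the class $[\,\cdot\,]_A$ for $Y$ pushes forward to $\vt_A(V')\ev_0^*\vt_A(V)\cap[\cM_{n,d}]_A$. The theorem follows from $\td_A(V)\vt_A(V)=\nu_1\cdots\nu_k$.
\end{proof}

\subsection{Examples}
Let $\vt$ be an elliptic function with a simple zero at the origin and no other zero or pole at a torsion point. Identify the characters of $\Gamma=\Z^2$ with the torsion points, and put $\vt_\zeta(v)=\vt(\zeta+v)$. For the quintic threefold with hyperplane class $h$, the components $I^V_{\Gamma,\zeta}$ are the expansions at the torsion points of the single elliptic hypergeometric series
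\[
\vt(z)\sum_{d\ge0}Q^d\,\frac{\prod_{c=1}^{5d}\vt(5h+cz)}{\prod_{c=1}^d\vt(h+cz)^5}.
\]

Here is a direct check of Theorem \ref{thm:I} in the first twisted sector. Take $X=\PP^1$, pass to the non-equivariant limit, and restrict to a point of $X$. Let $\zeta$ have order two, and suppose that $\vt_1(v)=v(1-av+\cdots)$ and $\vt_\zeta(v)=1-bv+\cdots$. The coefficient of $Q^2$ in $I_{\Gamma,\zeta}$ is
\[
\frac1{\vt_\zeta(z)\vt_1(2z)^2}=\frac1{4z^2}+\frac{a+b/4}z+\cdots.
\]
The input does not contribute to this pole, since the $d=1$ term $1/\vt_{A,\xi}(z)$ of $I_{A,\xi}$ is killed by \eqref{eq:plus}. So the pole comes from the curve $P$ of double covers ramified at the marking. If $N$ is its normal bundle, the theorem predicts
\[
\int_P\psi_0=\frac14,\qquad\int_Pc_1(TP)=1,\qquad\int_Pc_1(N)=\frac14.
\]
Indeed, $P$ is a $\mu_2$-gerbe over the $\PP^1$ of positions of the second branch point. It is cut out by the derivative of the map at the marking, so $c_1(N)=\psi_0$. The second derivative is a section of $(T_0^*C)^{\otimes2}$ with one simple zero on $P$.

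\subsection{Remarks}
Our results concern characteristic numbers over a field of characteristic zero, in genus zero. We do not prove an integral statement in a bordism theory of orbifolds, nor a higher genus version.

Abouzaid--McLean--Smith \cite{AMS} define Gromov--Witten invariants in complex oriented theories which are local with respect to a Morava $K$-theory. In view of \cite{HKR}, the $p$-power sectors for $\Gamma=\Z^h$ should describe their invariants in Morava $E$-theory of height $h$. We have not verified this comparison.

\begin{thebibliography}{99}
\bibitem{AMS} M.~Abouzaid, M.~McLean, I.~Smith, \emph{Gromov--Witten invariants in complex-oriented generalised cohomology theories}, preprint (2023).
\bibitem{BL} L.~Borisov, A.~Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003).
\bibitem{Br} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014).
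\bibitem{CKL} H.-L.~Chang, Y.-H.~Kiem, J.~Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).
\bibitem{CK} I.~Ciocan-Fontanine, B.~Kim, \emph{Big $I$-functions}, Adv. Stud. Pure Math. 69 (2016).
\bibitem{CKo} I.~Ciocan-Fontanine, Y.~Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.
\bibitem{CCIT1} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. 147 (2009).
\bibitem{CCIT2} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).
\bibitem{CG} T.~Coates, A.~Givental, \emph{Quantum cobordisms and formal group laws}, Progr. Math. 244 (2006).
\bibitem{FM} W.~Fulton, R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).
\bibitem{G1} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160 (1998).
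\bibitem{G2} A.~Givental, \emph{Permutation-equivariant quantum $K$-theory I--VIII}, preprints (2015).
\bibitem{GT} A.~Givental, V.~Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum $K$-theory}, MSRI Publ. 62 (2014).
\bibitem{Go} E.~Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.
\bibitem{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem{HKR} M.~Hopkins, N.~Kuhn, D.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000).
\bibitem{HK} I.~Huq-Kuruvilla, \emph{Multiplicative quantum cobordism theory}, preprint (2021).
\bibitem{I1} H.~Iritani, \emph{Quantum $D$-modules and generalized mirror transformations}, Topology 47 (2008).
\bibitem{I2} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017), arXiv:1411.6840.
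\bibitem{Iv} B.~Iversen, \emph{Local Chern classes}, Ann. Sci. \'Ec. Norm. Sup\'er. 9 (1976).
\bibitem{KKP} B.~Kim, A.~Kresch, T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).
\bibitem{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem{Ko} Y.~Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv:2310.09888.
\bibitem{Li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. 10 (2006).
\bibitem{LLY} B.~Lian, K.~Liu, S.-T.~Yau, \emph{Mirror principle III}, Asian J. Math. 3 (1999).
\bibitem{O} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.
\bibitem{Ta} H.~Tamanoi, \emph{Generalized orbifold Euler characteristic of symmetric products and equivariant Morava $K$-theory}, Algebr. Geom. Topol. 1 (2001).
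\bibitem{To} V.~Tonita, \emph{A virtual Kawasaki--Riemann--Roch formula}, Pacific J. Math. 268 (2014).
\bibitem{ZZ} M.~Zhang, Y.~Zhou, \emph{$K$-theoretic quasimap wall-crossing}, preprint (2020).
\end{thebibliography}
\end{document}
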